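# A short proof of the criterion for conical Kähler–Einstein singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Zhang proved that Donaldson–Sun's two-step degeneration exists at an isolated singularity of a non-collapsed Kähler–Einstein limit with quadratic curvature growth, and that the metric is conical exactly when the second step is trivial. We give a direct proof of both statements. One direction of the criterion reduces to an ordinary differential equation. The other is a single blow-up argument for the Kähler form, using no Kähler potentials, weighted function spaces or auxiliary Monge–Ampère equation.

## 1. Introduction

A *Calabi–Yau cone* is a Ricci-flat Kähler cone $(C,g_C,J_C,\omega_C)$ of complex dimension $n\ge2$ with smooth compact connected link $Y=\{r=1\}$. Write $o$ for its vertex, $C^*=C\setminus\{o\}$, $V=r\partial_r$, $\xi=J_CV$, and $\Lambda$ for dilation by $2$. Let $R_d$ be the space of holomorphic functions homogeneous of degree $d$. Put $S=\{d:R_d\ne0\}$ and $R=\bigoplus R_d$.

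A *Fano cone* is a normal affine variety with log terminal singularities whose coordinate ring is positively graded by real numbers. The grading encodes the Reeb field and its torus, so isomorphisms of Fano cones correspond to isomorphisms of graded rings.

A Kähler metric $(g,J,\omega)$ on a punctured neighbourhood of $p$ is *conical* if there are a Calabi–Yau cone, a number $\delta>0$, and a diffeomorphism $\Phi$ between punctured neighbourhoods of $o$ and $p$, extending by $o\mapsto p$, such that for all $k\geq 0$
$$|\nabla^k(\Phi^*g-g_C)|+|\nabla^k(\Phi^*J-J_C)|+|\nabla^k(\Phi^*\omega-\omega_C)|=O(r^{\delta-k}).$$

**Theorem** (Zhang [Zh, Theorem 1.1]). *Let $(Z,p)$ be a pointed Gromov–Hausdorff limit of complete non-collapsing Kähler–Einstein manifolds with bounded Einstein constants, with limit structure $(g,J,\omega)$. Suppose that $p$ is an isolated singularity and $|\mathrm{Rm}|=O(\operatorname{dist}(p,\cdot)^{-2})$ near $p$. Put $Z_j=(Z,4^jg)$.*

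**(A)** *The two-step degeneration theory holds:*

1. *$(Z,p)$ is a normal, log terminal analytic germ. Its tangent cone $C$ is unique up to holomorphic isometry.*
2. *The limit $\nu(f)=\lim_{s\to0}\log\sup_{B(p,s)}|f|/\log s$ defines a valuation on $\mathcal O_p$ with values in $S$. Its graded ring $A=\bigoplus A_d$ is finitely generated, and $\dim A_d=\dim R_d$. The variety $W=\operatorname{Spec}A$ is a Fano cone, smooth away from its vertex.*
3. *There is a homogeneous embedding $\iota:C\to\mathbb C^N$ that is a limit of holomorphic embeddings $F_j$ of the unit balls of $Z_j$. They satisfy $F_j=\Lambda_jF_{j-1}$, where $\Lambda_j\to\Lambda$ in the group $G_\xi$ of linear automorphisms commuting with $\xi$. The weighted tangent cones $W_j\cong W$ of their images converge to $C$ in the multigraded Hilbert scheme. A one-parameter subgroup of $G_\xi$ degenerates $W$ to $C$.*

**(B)** *The metric is conical at $p$ if and only if $W\cong C$ as Fano cones.*

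### Previous work

Donaldson–Sun [DS] proved (A) for polarized limits. Colding–Minicozzi [CM] proved uniqueness of the Riemannian tangent cone when one link is smooth, with a logarithmic rate. Hein–Sun [HS] and, more generally, Chiu–Székelyhidi [CS] obtained polynomial rates when the germ $(Z,p)$ is itself biholomorphic to $(C,o)$.

The only proof of the full theorem that I know is Zhang's. For (A), it adapts a result of Liu [Li] and reruns the arguments of Donaldson–Sun. For the "if" part of (B), it constructs a Kähler potential by weighted $L^2$ estimates and transplants it to $C$. It then constructs a Ricci potential, solves a Monge–Ampère equation in weighted Hölder spaces, and reruns [CS] for the solution. For the "only if" part, it uses Hörmander's method with singular weights.

### What is new

The theorem is Zhang's. The contribution here is the proof.

- For "if", we linearize the Kähler form directly. This removes both potentials, the auxiliary metric, the weighted elliptic theory and the appeal to [CS]. The Liouville theorem we need takes one integration by parts.
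- For "only if", we integrate the radial Cauchy–Riemann equation.
- For (A), a classical filling theorem gives the analytic structure, and the tangent cone is unique because the set of tangent cones is connected and countable. The lemmas used for (B) also replace the Matsushima and Bando–Mabuchi theorems.

Several ideas are borrowed, and are proved here in the form needed. The three-circle argument and the outline of (A) come from [DS]. Lemma 7 is the Luna–Donaldson slice argument [Do]. Lemma 1 is a version for forms of [HS, Theorem 2.14]. Projection onto the cone is used in [SZ, Zh], and the normalization $W_j=C$ in [HS]. Deducing decay from integrability of the neutral modes goes back to [AA, CT] and underlies [HS, CS].

### Quoted results

Besides textbook elliptic theory and algebraic geometry, we use the following.

**(Q1) Convergence** [CC, An]. Every sequence $j\to\infty$ has a subsequence along which $Z_j$ converges to a Calabi–Yau cone $C$. The convergence is realized by *charts*. These are embeddings $\chi_j$ of an exhaustion of $C^*$ into $Z$, eventually covering each fixed annulus of $Z_j$, such that
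$$\chi_j^*J\to J_C,\qquad 4^j\chi_j^*\omega\to\omega_C$$
smoothly, and $2^j\operatorname{dist}(p,\chi_j)\to r$ locally uniformly. The tangent cones, up to holomorphic isometry, form a compact connected Hausdorff space, being the limit set of the path of rescalings. If $n=2$, then $Z$ is an Einstein orbifold [BKN, CN]. If $n=1$, there are no singular points.

**(Q2) Filling** [Ro; AS, Proposition 3.2]. Let $X$ be a connected complex manifold of dimension at least $3$, with a proper strictly plurisubharmonic function $\varphi:X\to(a,b)$. Then $X=\widehat X\setminus\Sigma$, where $\widehat X$ is a normal Stein space, $\Sigma$ is compact, and the sets $\Sigma\cup\{\varphi\le t\}$, $a<t<b$, are compact neighbourhoods of $\Sigma$.

**(Q3) Hörmander's estimate** [De, VIII.6.1]. Suppose that a Kähler manifold $(X,\omega')$ admits some complete Kähler metric, and that $i\partial\bar\partial\varphi+\mathrm{Ric}(\omega')\ge\omega'$. Then every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(e^{-\varphi})$ equals $\bar\partial u$ with $\|u\|\le\|\alpha\|$. For $(n,1)$-forms the Ricci term is omitted.

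**(Q4) Cones.** A Calabi–Yau cone is the normal affine variety $\operatorname{Spec}R$ [vC]. The set $S$ consists of algebraic numbers. This is the algebraicity of the volume-minimizing Reeb field [MSY], applied on the finite universal cover of $C^*$; see also [DS].

**(Q5) Hilbert schemes** [HaS]. In a positively graded polynomial ring, the homogeneous ideals with a given Hilbert function form a projective scheme. Finitely many graded pieces embed it in a product of Grassmannians.

**Convention.** For sequences of maps or tensors on $C^*$, convergence and the symbols $O,o$ refer to every $C^k$ norm on every compact set. The letter $M$ denotes constants.

## 2. Two lemmas on the cone

Fix a Calabi–Yau cone $C$. Let $G$ be the linear algebraic group of graded automorphisms of $R$, and $K\subset G$ the compact subgroup preserving $\omega_C$. Their Lie algebras are $\mathfrak g$ and $\mathfrak k$. Put
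$$Q=\{\tfrac14\le r\le4\},\qquad Q'=\{1\le r\le2\},\qquad [\eta]_k=\|4^k(\Lambda^{-k})^*\eta\|_{L^2(Q')}.$$
Thus $[\eta]_k$ is the mean size of a $2$-form $\eta$ at radius $2^{-k}$.

**Lemma 1.** *The following holds for all sufficiently small $\beta>0$. Let $\eta$ be a closed real $(1,1)$-form on $C^*$ with harmonic trace, and suppose $[\eta]_k\le M2^{\beta|k|}$ for all $k\in\mathbb Z$. Then $\eta=\mathcal L_X\omega_C$ for some $X\in J_C\mathfrak k$.*

*Proof.* In a radially parallel frame, the Hodge Laplacian on functions or $2$-forms is
$$-\partial_r^2-\frac{2n-1}{r}\partial_r+r^{-2}L,$$
where $L$ is self-adjoint and elliptic on $Y$. The Fourier coefficients of a harmonic form therefore solve Euler equations, with exponents $\mu$ satisfying $\mu(\mu+2n-2)\in\operatorname{spec}L$. For small $\beta$, the only possible exponent with $|\operatorname{Re}\mu|\le\beta$ is the simple root $0$. So harmonic forms with the given growth are radially parallel.

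It follows that $\operatorname{tr}\eta$ is constant. The Kähler identities then give $d^*\eta=0$, so $\eta$ is harmonic and $\nabla_V\eta=0$.

Let $\mathcal H$ be the finite-dimensional space of closed, radially parallel, complex $(1,1)$-forms with constant trace. The operator $\mathcal L_\xi=\nabla_\xi$ is skew-adjoint on $\mathcal H$ for the $L^2(Y)$ product. With $U=\frac12(V-i\xi)$, the space $\mathcal H$ is therefore spanned by forms $\zeta\neq0$ satisfying
$$\nabla_U\zeta=t\zeta,\qquad\nabla_{\bar U}\zeta=-t\zeta,\qquad t\in\mathbb R.$$

We claim that $t=0$. After conjugating $\zeta$ we may assume $t\ge0$. Put $\theta=\zeta(U,\cdot)$. In unitary frames, $\nabla V=\mathrm{Id}$ and $d\zeta=0$ give
$$\nabla_k\theta_{\bar l}=\zeta_{k\bar l}+\nabla_U\zeta_{k\bar l}=(1+t)\zeta_{k\bar l},\qquad 
\nabla_{\bar k}\nabla_k\theta_{\bar l}=(1+t)\nabla_{\bar l}\zeta_{k\bar k}=0.$$
In particular $\theta\ne0$. Since $C$ is Ricci-flat, also $\nabla_k\nabla_{\bar k}\theta=0$. Integrate by parts. There is no contribution from the vertex, because $|\theta|=O(r)$ and $|\nabla\theta|=O(1)$. We obtain
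$$\int_{r<1}|\nabla^{0,1}\theta|^2=\int_Y\langle\nabla_{\bar U}\theta,\theta\rangle=-t\int_Y|\theta|^2.$$
Hence $t=0$ and $\nabla^{0,1}\theta=0$.

By linearity and conjugation, our real form satisfies $\nabla_v(\eta(V,\cdot))=\eta(v,\cdot)$ for all $v$. Define $X$ by $\omega_C(X,\cdot)=\frac12\eta(V,\cdot)$. Then $\nabla X$ is symmetric and commutes with $J_C$, and $[V,X]=0$. So $X$ is holomorphic and $J_CX\in\mathfrak k$. Finally, $\mathcal L_X\omega_C=\frac12\mathcal L_V\eta=\eta$. ∎

Let $T=\{\mathcal L_X\omega_C:X\in\mathfrak g\}$. Call a form $\omega'$ *balanced* if $\omega'-\omega_C\perp T$ in $L^2(Q)$. If $\omega_j\to\omega_C$, there are $b_j\to1$ in $G$ such that $b_j^*\omega_j$ is balanced for large $j$. This follows from the implicit function theorem, since $b\mapsto\mathrm{pr}_T(b^*\omega_C-\omega_C)$ is a submersion at $1$.

**Lemma 2.** *Let $\beta$ be as in Lemma 1. There is no sequence of balanced Kähler structures $(J_j,\omega_j)\to(J_C,\omega_C)$ with $\epsilon_j:=\|\omega_j-\omega_C\|_{L^2(Q)}>0$ such that*
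$$J_j-J_C=o(\epsilon_j),\qquad \mathrm{Ric}(\omega_j)=o(\epsilon_j),\qquad 
\limsup_j\frac{[\omega_j-\omega_C]_k}{\epsilon_j}\le M2^{\beta|k|}\quad(k\in\mathbb Z).$$

*Proof.* Suppose there is one. The closed forms $\eta_j=(\omega_j-\omega_C)/\epsilon_j$ are bounded in $L^2_{\rm loc}$. Since $\omega_j$ is $J_j$-invariant, their $(0,2)$-parts with respect to $J_C$ tend to zero. Put
$$u_j=\epsilon_j^{-1}\log(\omega_j^n/\omega_C^n)=\tau_j(\eta_j),\qquad 
\tau_j=\int_0^1\operatorname{tr}_{(1-s)\omega_C+s\omega_j}ds\ \longrightarrow\ \operatorname{tr}_{\omega_C}.$$
The Ricci form of the volume form $\omega_C^n$ with respect to $J_j$ depends smoothly on the $2$-jet of $J_j$, so it is $o(\epsilon_j)$. Hence $i\partial_{J_j}\bar\partial_{J_j}u_j\to0$. Interior estimates for the Laplacian bound $u_j$ in $C^\infty_{\rm loc}$.

The operator $\eta\mapsto(d\eta,\nabla\eta^{0,2},d\operatorname{tr}\eta)$ on real $2$-forms has injective symbol. Indeed, if $\sigma\neq0$ is a covector and $\eta$ is a $(1,1)$-form with $\sigma\wedge\eta=0$, then $\eta$ is a multiple of $\sigma\wedge J_C\sigma$, which has nonzero trace. Injectivity persists with $\tau_j$ in place of $\operatorname{tr}$. So interior estimates bound $\eta_j$ in $C^\infty_{\rm loc}$ too.

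A subsequential limit $\eta$ has $\|\eta\|_{L^2(Q)}=1$ and is orthogonal to $T$. But Lemma 1 gives $\eta\in T$. ∎

**Corollary 3.** *The group $G$ is reductive. Modulo $G$, the variety $C$ carries at most countably many Calabi–Yau cone metrics with Reeb field $\xi$.*

*Proof.* For $X\in\mathfrak g$, the form $\mathcal L_X\omega_C$ is a variation of Ricci-flat cone metrics, so it satisfies the hypotheses of Lemma 1. Thus $\mathfrak g=\mathfrak k+J_C\mathfrak k$, and $G$ is reductive.

If such cone metrics $\omega_j$ converge to $\omega_C$, balance them. The numbers $[\omega_j-\omega_C]_k$ do not depend on $k$, so Lemma 2 forces $\omega_j=\omega_C$ for large $j$. The same argument applies at each such metric. Hence the $G$-orbits are open in a second countable space. ∎

## 3. Holomorphic functions near $p$

### 3.1. The analytic structure

By (Q1), each small dyadic annulus of $Z$ is close, after rescaling, to an annulus in some tangent cone. Patch the corresponding radius functions by a partition of unity. This gives a smooth function $\rho$ with $\rho/\operatorname{dist}(p,\cdot)\to1$ at $p$ and $|\nabla^k\rho|=O(\rho^{1-k})$. By Arzelà–Ascoli, $2^j\rho\circ\chi_j\to r$ for every sequence of charts. Consequently, near $p$,
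$$d\rho\ne0,\qquad i\partial\bar\partial\rho^2=(2+o(1))\,\omega.$$
Put $B_j=\{\rho<2^{-j}\}$, including $p$. Throughout, $j$ is large.

If $n=2$, the parallel complex structure extends across the origin of an orbifold chart. So $(Z,p)$ is a quotient singularity, and in particular normal.

If $n\ge3$, apply (Q2) to $\rho^2$ on some $B_{j_0}\setminus\{p\}$. Let $f\in\mathcal O(\widehat X)$. Any limit of $f\circ\chi_j$ is a bounded holomorphic function on a cone, hence constant. So the oscillation of $f$ on $\{\rho=2^{-j}\}$ tends to zero, and by the maximum principle $f$ is constant on $\Sigma$. As $\widehat X$ is Stein, $\Sigma$ is a point. Thus $(Z,p)$ is a normal analytic germ.

If $z$ is a local embedding with $z(p)=0$, then
$$\omega+i\partial\bar\partial\big(-\log(4^{-j}-\rho^2)-\log(-\log|z|^2)\big)\tag{1}$$
is a complete Kähler metric on $B_j\setminus\{p\}$.

### 3.2. Passing to and from the cone

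Let $\|f\|_j$ be the root mean square of $f$ on $B_j$, and put
$$N_j(f)=\log_2\frac{\|f\|_j}{\|f\|_{j+1}}.$$
We use the same notation on a cone, with the balls $\{r<2^{-j}\}$. There a holomorphic function has an orthogonal expansion $h=\sum h_d$, and $\|h\|_k^2=\sum4^{-kd}\|h_d\|_0^2$. By Cauchy–Schwarz,
$$N_0(h)\ge N_1(h),\quad\text{with equality only if $h$ is homogeneous of degree }N_0(h).\tag{2}$$

We use the following compactness repeatedly. Suppose $Z_j\to C$, and $f_j\in\mathcal O(B_j)$ has $\|f_j\|_j$ bounded. Then a subsequence of $f_j\circ\chi_j$ converges on $\{0<r<1\}$ to a holomorphic function $h$, and
$$\|h\|_0\le\liminf\|f_j\|_j,\qquad\|h\|_k=\lim\|f_j\|_{j+k}\quad(k\ge1).\tag{3}$$
No mass is lost at the vertex, because the maximum principle bounds $f_j$ uniformly on $B_{j+1}$.

**Lemma 4.** *If $Z_j\to C$ along a sequence and $h\in R$, there are $f_j\in\mathcal O(B_{j-1})$ with $f_j\circ\chi_j\to h$ on $\{0<r<2\}$.*

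*Proof.* Cut $h$ off near the vertex, between radii $\varepsilon$ and $2\varepsilon$, and transplant it by $\chi_j$. The resulting function $v_j$ satisfies $\limsup_j\int|\bar\partial v_j|^2\le M\varepsilon^{2n-2}$ in the metric $4^j\omega$. Correct it by (Q3) on $B_{j-1}\setminus\{p\}$, with the bounded weight $4^j\rho^2$. The corrected function extends over $p$ by normality. Now let $\varepsilon\to0$ slowly as $j\to\infty$. ∎

**All tangent cones have the same degrees.** List the degrees of $C$ with multiplicity as $d_1(C)\le d_2(C)\le\cdots$. Put
$$\mu_k(j)=\inf_E\ \sup_{f\in E\setminus0}N_j(f),$$
where $E$ runs over the $k$-dimensional spaces of $L^2$ holomorphic functions on $B_j$. On a cone this min-max equals $d_k(C)$.

If $Z_j\to C$ along a sequence, then $\mu_k(j)\to d_k(C)$. The upper bound follows from Lemma 4. For the lower bound, apply (3) to $\|\cdot\|_{j+1}$-orthonormal bases of nearly optimal spaces.

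Since $Z_j\to C$ implies $Z_{j+1}\to C$, we get $\mu_k(j+1)-\mu_k(j)\to0$. So the limit points of the bounded sequence $\mu_k(j)$ form an interval. They are algebraic numbers by (Q4), so there is only one. Thus $S$ and the numbers $\dim R_d$ do not depend on $C$.

### 3.3. The valuation

**Lemma 5.** *For each real $a\notin S$ there is $j_a$ with the following property. If $j\ge j_a$ and $f\neq0$ is an $L^2$ holomorphic function on $B_j$ with $N_j(f)\le a$, then $N_{j+1}(f)<a$.*

*Proof.* Otherwise normalize a sequence of counterexamples by $\|f_j\|_{j+1}=1$. By (3), a limit satisfies $N_0(h)\le a\le N_1(h)$. Then (2) gives $a\in S$. ∎

Since $S$ is discrete, it follows that $\lim_jN_j(f)\in\mathbb R\cup\{\infty\}$ exists for each nonzero germ $f$. This limit is $\nu(f)$, because $\|f\|_j\le\sup_{B_j}|f|\le M\|f\|_{j-1}$. Lemma 5 also gives
$$\nu(f)>a\notin S\quad\Longrightarrow\quad N_j(f)>a\ \text{ whenever $j\ge j_a$ and $f\in L^2\mathcal O(B_j)$}.\tag{4}$$
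Define the ideals $I_d=\{\nu\ge d\}$ and $I_{>d}=\{\nu>d\}$, and put $A_d=I_d/I_{>d}$. Fix vector space complements $I_d=E_d\oplus I_{>d}$.

**Lemma 6.** *We have $\dim A_d=\dim R_d$ for all $d$. Given charts along a sequence $Z_j\to C$, let $\Pi_jf$ be the $L^2(Y)$-projection of $f\circ\chi_j$ to $R_d$. Then, uniformly for $f\in E_d$,*
$$f\circ\chi_j=\Pi_jf+o(\|f\|_j),\qquad\|\Pi_jf\|_0=(1+o(1))\|f\|_j.\tag{5}$$

*Proof.* Let $E\subset E_d$ be finite-dimensional. Then $N_j\to d$ uniformly on $\mathbb P(E)$. The lower bound is (4). For the upper bound, take $a>d$ outside $S$. By Lemma 5 the open sets $\{N_j<a\}$ increase with $j$, and they cover the compact space $\mathbb P(E)$.

So if $f_j\in E$ and $\|f_j\|_j=1$, then $\|f_j\|_{j+k}\to2^{-kd}$ for each $k\in\mathbb Z$. By (2) and (3), a subsequence of $f_j\circ\chi_j$ converges on $C^*$ to a unit vector of $R_d$. This proves (5) on $E$. In particular $\Pi_j$ is injective on $E$ for large $j$. Hence $\dim A_d\le\dim R_d$, and we may take $E=E_d$.

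Conversely, let $k=\sum_{e\le d}\dim R_e$, and take $a>d$ with $S\cap(d,a]=\emptyset$. For large $j$ we have $\mu_k(j)<a$. By (4) there is then a $k$-dimensional space of germs meeting $I_{>d}$ only in $0$. Thus $\sum_{e\le d}\dim A_e\ge k$, which forces equality in every degree. ∎

In particular $I_{>0}$ is the maximal ideal $\mathfrak m$, and $\mathfrak m^{\lceil Md\rceil}\subset I_d$ for some $M$. Conversely,
$$\text{for every $k$,}\quad I_d\subset\mathfrak m^k\ \text{ when $d$ is large.}\tag{6}$$
To see this, note that the completion $\widehat{\mathcal O}_p$ is a domain, by normality. If $0\ne f\in\bigcap_dI_d\widehat{\mathcal O}_p$, then
$$\sum_{e<d}\dim R_e=\dim\mathcal O_p/I_d\le\dim\widehat{\mathcal O}_p/(f,\mathfrak m^{\lceil Md\rceil})=O(d^{n-1}),$$
contradicting $\dim C=n$. So this intersection is zero. Now (6) follows from Chevalley's lemma: in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection eventually lies in each power of the maximal ideal.

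By (6), $\nu$ is finite on nonzero germs, and by Lemma 6 its values lie in $S$. The normalized blow-up limits of two nonzero germs $f,f'$ have nonzero product, so $\nu(ff')=\nu(f)+\nu(f')$. Thus $\nu$ is a valuation and $A$ is a domain.

## 4. Proof of (A)

### 4.1. Finite generation and convergence

Let $Z_j\to C$ along a sequence, and suppose $R$ is generated in degrees at most $D$. Embed $C$ by a homogeneous basis $\iota=(h_1,\dots,h_N)$ of $\bigoplus_{0<d\le D}R_d$. Grade $\mathbb C[z_1,\dots,z_N]$ accordingly, and let $\mathfrak a$ be the ideal of $C$. The stabilizer of $C$ in $G_\xi$ is $G$.

Let $F$ be a fixed $N$-tuple made of bases of the corresponding spaces $E_d$, and put $F_j=(\Pi_j^{-1}h_1,\dots,\Pi_j^{-1}h_N)$. By Lemma 6,
$$F_j=\gamma_jF\ \text{ with }\gamma_j\in G_\xi,\qquad F_j\circ\chi_j\to\iota.\tag{7}$$
Let $\mathfrak a_j$ be the kernel of the graded map $\mathbb C[z]\to A$ defined by $F_j$. These ideals lie in one $G_\xi$-orbit.

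Suppose $P_j\in(\mathfrak a_j)_d$ and $P_j\to P$. Then $P_j(F_j)\in I_{>d}$ and $P_j(F_j)\circ\chi_j\to P|_C$. If $P|_C\neq0$, then $N_j(P_j(F_j))\to d$, contradicting (4). So every limit of the subspaces $(\mathfrak a_j)_d$ lies in $\mathfrak a_d$. On the other hand,
$$\operatorname{codim}(\mathfrak a_j)_d\le\dim A_d=\dim R_d=\operatorname{codim}\mathfrak a_d,$$
and the left side is independent of $j$. Hence equality holds, and $(\mathfrak a_j)_d\to\mathfrak a_d$ for every $d$.

Thus the classes of $F$ generate $A$ and embed $W$ in $\mathbb C^N$, and $W_j:=\gamma_jW\to C$ in the Hilbert scheme.

It follows that, modulo any $I_e$, each element of $I_d$ is a polynomial in $F$ whose terms have weight at least $d$. Together with (6), this shows first that $F$ spans $\mathfrak m/\mathfrak m^2$, so $F$ embeds the germ $(Z,p)$. It then shows that $I_d$ is the image of the convergent power series of weighted order at least $d$. Hence $W_j$ is the weighted tangent cone of the image of $F_j$.

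### 4.2. Degeneration and uniqueness

By (Q5), the Hilbert scheme embeds $G_\xi$-equivariantly in a projective space $\mathbb P$. Let $\mathcal X$ be the closure of the orbit of $[W]$.

**Lemma 7.** *Suppose $x\in\mathcal X$ has reductive stabilizer $H$. For every $y\in\mathcal X$ near $x$, a one-parameter subgroup of $H$ contracts some point of $G_\xi y$ to $x$. Moreover, at most countably many orbits in $\mathcal X$ have reductive stabilizers.*

*Proof.* By reductivity, there are an affine chart centred at $x$ on which $H$ acts linearly, and an $H$-invariant complement $\mathcal N$ to $T_x(G_\xi x)$. The natural map $G_\xi\times_H\mathcal N\to\mathbb P$ is étale on $G_\xi\times_H\mathcal N^0$, for some invariant Zariski open neighbourhood $\mathcal N^0$ of $0$.

This étale map has finite fibres, so $\mathcal N^0\cap G_\xi[W]$ is a finite union of orbits $Hv_i$. It is open, so $\mathcal N^0\cap\mathcal X\subset\bigcup\overline{Hv_i}$.

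If $y$ is close to $x$, then $G_\xi y$ meets $\mathcal N^0$ at a point $v$ close to $0$. Such a point lies in some $\overline{Hv_i}$ that contains $0$. Every $H$-invariant polynomial therefore takes the same value at $v$ and at $0$. The Hilbert–Mumford criterion gives the one-parameter subgroup.

In particular, $G_\xi y$ either equals $G_\xi x$ or has larger dimension. So $G_\xi x$ is open in the union of the orbits in $\mathcal X$ of its own dimension. Second countability gives the last assertion. ∎

By Corollary 3, the lemma applies at $x=[C]$. This gives the one-parameter degeneration of $W$ to $C$.

The ring $A$ does not depend on a choice of tangent cone. By §4.1, for each integer $D$, the tangent cones generated in degrees at most $D$ all lie in one orbit closure $\mathcal X$. Lemma 7 therefore leaves only countably many possibilities for the graded ring of a tangent cone. Corollary 3 leaves only countably many metrics on each. A countable compact connected Hausdorff space is a point, so **the tangent cone is unique**.

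We can now choose charts $\chi_j$ for all large $j$. Every subsequential limit of $\chi_j^{-1}\chi_{j+1}\Lambda$ belongs to $K$. Composing the charts successively with elements of $K$, we arrange that
$$\chi_j^{-1}\chi_{j+1}\to\Lambda^{-1}.\tag{8}$$
Define $F_j$ using these charts. Since $C$ spans $\mathbb C^N$, (7) and (8) give $\Lambda_j:=\gamma_j\gamma_{j-1}^{-1}\to\Lambda$. By the maximum principle, the convergence of $F_j$ to $\iota$ is uniform up to the vertex. This proves (A3).

### 4.3. Singularities

It remains to identify the singularities of $W$ and $Z$. Normality is open in flat families, so the degeneration to $C$ and the dilation action show that $W$ is normal of dimension $n$. Generators of $\mathfrak a$ are limits of elements of $\mathfrak a_j$. By the implicit function theorem, $W_j\setminus\{0\}$ is therefore smooth for large $j$, and is a dilation-invariant graph converging to $C^*$.

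Extend $r^2$ to a smooth positive function on $\mathbb C^N\setminus\{0\}$, homogeneous of degree $2$. It is strictly plurisubharmonic on $W_j\setminus\{0\}$ for large $j$. Let $(X_j,\varphi_j)$ denote either
$$\big(W_j\cap\{0<r<2\},\ r^2\big)\qquad\text{or}\qquad\big(B_{j-1}\setminus\{p\},\ 4^j\rho^2\big).$$
In both cases $X_j$ is diffeomorphic to $(0,2)\times Y$ and has a complete Kähler metric, as in (1).

By Myers' theorem, $\pi_1(Y)$ has finite order $m$. The universal cover of $C^*$ carries a parallel holomorphic volume form $\Omega$. Apply the proof of Lemma 4 to $\Omega$ on the universal cover of $X_j$, with weight $\varphi_j$ and metric $\frac i2\partial\bar\partial\varphi_j$. For $n$-forms, (Q3) requires no curvature bound. We obtain $L^2$ holomorphic $n$-forms $\Omega_j\to\Omega$.

For large $j$, the form $\Omega_j$ has no zeros on $\{\varphi_j=1\}$. It then has none in $\{\varphi_j<1\}$, since otherwise the strictly plurisubharmonic function $\varphi_j$ would attain a local maximum on the zero divisor. The product of the $m$ deck translates of $\Omega_j$ thus trivializes the $m$-th power of the canonical bundle on a punctured neighbourhood of the singular point. The associated volume form has finite mass, by Hölder's inequality. This is the criterion for a log terminal singularity [EGZ, Lemma 6.4].

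Hence $W$ and $(Z,p)$ are log terminal, as is $C$ by using $\Omega$ itself. This completes (A). ∎

## 5. Proof of (B)

### 5.1. Conical implies $W\cong C$

Suppose the metric is conical of order $\delta$, with diffeomorphism $\Phi$. The model cone is then the tangent cone, and $\chi_j=\Phi\Lambda^{-j}$ are charts.

Let $0\ne f\in E_d$, and view $f$ on $C$ through $\Phi$. Interior estimates give $r|df|=O(r^{d-\delta/2})$. Since $f$ is holomorphic for $\Phi^*J=J_C+O(r^\delta)$, we have
$$Vf+i\xi f=O(r^{d+\delta/2}).$$
So the functions $f_s=s^{-d}f(s,\cdot)$ on $Y$ satisfy
$$s\,\partial_sf_s=(-i\xi-d)f_s+O(s^{\delta/2}).$$
The operator $-i\xi-d$ is symmetric on $L^2(Y)$ and annihilates $R_d$. Projecting to $R_d$ removes the first term on the right. Integrating in $s$, we find $\ell(f)\in R_d$ with
$$2^{dj}\Pi_jf=\ell(f)+O(2^{-\delta j/2}).$$
By (5), $\|\Pi_jf\|_0=2^{-dj+o(j)}$, so $\ell(f)\ne0$. By (5) again, $2^{dj}f\circ\chi_j\to\ell(f)$.

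For $f\in I_{>d}$ the same limit is zero. These limits are multiplicative, so they define an injective graded ring homomorphism $A\to R$. It is bijective because $\dim A_d=\dim R_d$. ∎

### 5.2. $W\cong C$ implies conical

**Step 1. Almost holomorphic charts.** Use the isomorphism $A\cong R$ to choose $F$ so that $W=C$ in $\mathbb C^N$. Take charts satisfying (8). Then $\gamma_jC\to C$. The orbit map $G_\xi\to G_\xi[C]$ is open, so after multiplying $\gamma_j$ on the left by elements tending to $1$ we may assume $\gamma_j\in G$. Thus
$$F_j=a_j^{-1}\Lambda^jF,\qquad a_j\in G,\qquad c_j:=a_j^{-1}a_{j+1}\to1,$$
and (7) still holds. In particular $\|a_j^{\pm1}\|=2^{o(j)}$.

Let $P_\alpha$ be homogeneous generators of $\mathfrak a$. Choose $\delta\in(0,1)$ so that $S\cap(d,d+2\delta)=\emptyset$ for each of their degrees $d$. Every $P\in\mathfrak a_d$ then has $\nu(P(F))\ge d+2\delta$. Now
$$P_\alpha(F_j)=2^{dj}(P_\alpha\circ a_j^{-1})(F),$$
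and $P_\alpha\circ a_j^{-1}$ is an element of the finite-dimensional space $\mathfrak a_d$ of norm $2^{o(j)}$. Interior estimates give
$$P_\alpha(F_j\circ\chi_j)=O(2^{-\delta j}).$$

Let $\pi$ be a smooth dilation-equivariant retraction of a neighbourhood of $C^*$ in $\mathbb C^N\setminus\{0\}$ onto $C^*$. The map $z-\pi(z)$ vanishes on $C^*$, so near $C^*$ it is a combination of the $P_\alpha$ and $\bar P_\alpha$ with smooth coefficients. Hence $\psi_j=\pi F_j\chi_j$ differs from $F_j\chi_j$ by $O(2^{-\delta j})$, and $\psi_j\to\mathrm{id}$. After replacing $\chi_j$ by $\chi_j\psi_j^{-1}$, we have
$$a_j^{-1}\Lambda^jF\chi_j=\iota+O(2^{-\delta j}).\tag{9}$$

Put $J_j=\chi_j^*J$ and $\omega_j=4^j\chi_j^*\omega$. Since $F$ is holomorphic and $\mathrm{Ric}(\omega_j)=\lambda4^{-j}\omega_j$ for a constant $\lambda$,
$$J_j-J_C=O(2^{-\delta j}),\qquad\mathrm{Ric}(\omega_j)=O(2^{-\delta j}).\tag{10}$$
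For fixed $k\in\mathbb Z$, (8) and (9) give $\chi_j^{-1}\chi_{j+k}=\Lambda^{-k}a_j^{-1}a_{j+k}+O(2^{-\delta j})$. Therefore
$$4^k(\Lambda^{-k})^*\omega_j=(a_{j+k}^{-1}a_j)^*\omega_{j+k}+O(2^{-\delta j}).\tag{11}$$

**Step 2. Normalization.** Equations (9)–(11) are preserved by
$$(\chi_j,a_j)\mapsto(\chi_jb_j,\ a_jb_j)\tag{12}$$
whenever the $b_j$ lie in a compact subset of $G$. Use this with $b_j\to1$ to make every $\omega_j$ balanced. Put $\epsilon_j=\|\omega_j-\omega_C\|_{L^2(Q)}$, so that $\epsilon_j\to0$.

Equation (11) with $k=1$ gives
$$\|c_j^*\omega_C-\omega_C\|_{L^2(Q')}\le M(\epsilon_j+\epsilon_{j+1}+2^{-\delta j}).$$
The map $c\mapsto c^*\omega_C|_{Q'}$ descends to an immersion of $K\backslash G$, and $c_j\to1$. So the same bound holds for $\operatorname{dist}(c_j,K)$. Applying (12) successively with $b_j\in K$, we arrange that
$$|c_j-1|\le M(\epsilon_j+\epsilon_{j+1}+2^{-\delta j}).\tag{13}$$
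This preserves $\epsilon_j$, the balancing, and the convergence $\omega_j\to\omega_C$.

**Step 3. Decay.** Fix $\beta\le\delta$ as in Lemma 1. We claim that $\epsilon_j=O(2^{-\beta j})$.

Suppose not. For each large $m$, choose $j=j(m)$ maximizing $2^{-\beta|j-m|}\epsilon_j$. Then
$$\epsilon_{j+k}\le2^{\beta|k|}\epsilon_j\ \text{ whenever $\epsilon_{j+k}$ is defined},\qquad 
2^{\beta j}\epsilon_j\ge\max_{l\le m}2^{\beta l}\epsilon_l\to\infty.$$
Along this sequence, $j\to\infty$ and $2^{-\delta j}=o(\epsilon_j)$.

Fix $k\in\mathbb Z$. By (13) and a geometric sum, for large $m$ we have
$$|a_{j+k}^{-1}a_j-1|\le M2^{\beta|k|}\epsilon_j,$$
with $M$ independent of $k$. Then (11) gives
$$[\omega_j-\omega_C]_k\le2\epsilon_{j+k}+M|a_{j+k}^{-1}a_j-1|+o(\epsilon_j)\le M'2^{\beta|k|}\epsilon_j$$
for large $m$, with $M'$ independent of $k$. Together with (10), this contradicts Lemma 2. The claim follows.

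**Step 4. The diffeomorphism.** By (13) and Step 3, $a_j=a+O(2^{-\beta j})$ for some $a\in G$. Apply (12) with $b_j=a_j^{-1}a$, so that every $a_j$ equals $a$. We still have $\|\omega_j-\omega_C\|_{L^2(Q)}=O(2^{-\beta j})$. The forms $\omega_j$ are bounded in every $C^k(Q)$, so interpolation gives
$$\|\omega_j-\omega_C\|_{C^k(Q)}=O(2^{-\beta j/2})\qquad\text{for every }k.$$

Put $\Psi=\pi\circ a^{-1}F$. By (9) and the equivariance of $\pi$, this map is defined on a punctured neighbourhood of $p$, and
$$\Lambda^j\Psi\chi_j=\mathrm{id}+O(2^{-\delta j}).$$
So for large $j$, the map $\Psi$ embeds $\chi_j(Q)$ with image containing $\Lambda^{-j}Q'$. Also $(r\circ\Psi)/\rho\to1$ at $p$, so two points near $p$ with the same image lie in a common $\chi_j(Q)$. Hence $\Psi$ is a diffeomorphism between punctured neighbourhoods of $p$ and $o$.

Its inverse $\Phi$ satisfies, in every $C^k(Q')$,
$$4^j(\Phi\Lambda^{-j})^*\omega-\omega_C=O(2^{-\beta j/2}),\qquad(\Phi\Lambda^{-j})^*J-J_C=O(2^{-\delta j}).$$
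Since $g=\omega(\cdot,J\cdot)$, the metric is conical of order $\beta/2$. This completes the proof of the theorem. ∎
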